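\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=2.2em,itemsep=0.2em,topsep=0.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SPT}{\textsc{SPT}}

\title{$k$-Sum Lateness on a Single Machine:\\ Half the Exponent, and Tractability for Few Due Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-sum lateness problem, $n$ jobs are sequenced on one machine so that
the $k$ largest lateness values have the least possible sum. Arancibia-Castillo
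and Soto solved it in $O(k^2n^{k+2})$ time. They also showed that it is
fixed-parameter tractable in $D+k$, where $D$ counts the distinct due dates, and
asked whether $D$ alone suffices.

We give a deterministic $O(k^4n^{\lfloor k/2\rfloor+3}\log n)$ algorithm, which
is faster for every fixed $k\ge3$. It rests on a balanced decomposition of an
optimal schedule into three parts that interact through a single real number. We
complement it with a linear-size reduction from $(k-1)$-SUM, which shows that
the problem is W[1]-hard in $k$.

Separately, we express the optimum through an explicit convex function of fewer
than $D$ integer variables. This answers the question above: for arbitrary $k$,
the problem can be solved in time $D^{O(D)}$ times a polynomial in the input
length. All results also hold for $k$-sum tardiness. As by-products, the
classical total tardiness problem is fixed-parameter tractable in $D$ and
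solvable in $O^*(2^{n/2})$ time.
\end{abstract}

\section{Introduction}

Consider $n$ jobs that compete for one machine. Job $j$ needs $p_j\ge0$ units of
time and is due at time $d_j$. A schedule $S$ runs the jobs in some order,
starting at time zero and never idling. If $j$ ends at time $C_j(S)$, its
\emph{lateness} is $L_j(S)=C_j(S)-d_j$, and its \emph{tardiness} is the positive
part of this number. Both the largest lateness and the total lateness can be
minimized by sorting \cite{Jackson,Smith}. The objectives between these two are
harder.

\paragraph{The optimization problem.}
List the lateness values as $L_{(1)}(S)\ge\dots\ge L_{(n)}(S)$ and write
$x_+=\max\{x,0\}$. Given $1\le k\le n$, the \emph{$k$-sum lateness} and
\emph{$k$-sum tardiness} problems ask to minimize, respectively,
\[
\lambda_k(S)=\sum_{i=1}^kL_{(i)}(S)
\qquad\text{and}\qquad
\tau_k(S)=\sum_{i=1}^k\bigl(L_{(i)}(S)\bigr)_+ .
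\]
Arancibia-Castillo and Soto \cite{AS} solve both in $O(k^2n^{k+2})$ time for
fixed $k$. For $D$ distinct due dates, they solve $k$-sum lateness in time
$O(D^2(n+1)^{2D})$, and also in time $O(n\log n+k^2D^{k+2})$. To our knowledge,
these bounds have not been improved.

\paragraph{Where the difficulty lies.}
The factor $n^k$ comes from guessing the $k$ latest jobs. It is natural to try to
guess two halves of this set separately. Cutting the schedule at a point in time
does not achieve this, because each job postponed across the cut affects the
first half in its own way. We instead cut around a subproblem of Lawler's
decomposition for total tardiness \cite{Lawler}. The inside and the outside of
such a subproblem interact only through one time offset, so each can be
tabulated as a piecewise linear function of one variable.

For few due dates, the obstacle is that a dynamic program must track a position
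in every due-date class. We show that it is enough to choose the \emph{number} of
overdue jobs at each due date, and that this choice is a convex integer program.

\paragraph{Our contributions.}
Each result applies to both objectives. We write $|\mathcal I|$ for the input
length, and $O^*$ hides polynomial factors.

\begin{itemize}
\item \textbf{Complexity.} We reduce $(k-1)$-SUM on $N$ numbers to an instance
with $O(N)$ jobs (Theorem~\ref{thm:hard}). Hence the exponent of $n$ must grow
with $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

\item \textbf{FPT algorithm for $D$ alone.} We give an exact formula for optimal
total tardiness (Theorem~\ref{thm:formula}) and derive a
$D^{O(D)}|\mathcal I|^{O(1)}$ algorithm for arbitrary $k$
(Theorem~\ref{thm:fpt}). This settles the open problem in \cite[Section~6]{AS}.

\item \textbf{Structure and fixed $k$.} Some optimal schedule has a balanced
decomposition (Theorem~\ref{thm:balanced}). This leads to our main result, an
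$O(k^4n^{\lfloor k/2\rfloor+3}\log n)$ algorithm (Theorem~\ref{thm:main}). By the
reduction, a bound $n^{\alpha k+O(1)}$ with $\alpha<1/2$ would carry over to
$k$-SUM.

\item \textbf{Unrestricted $k$.} The same method takes $O^*(2^{n/2})$ time for
every $k$, and in particular for total tardiness (Theorem~\ref{thm:exp}).
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects conventions, and Section~\ref{sec:hard}
contains the reduction. Section~\ref{sec:convex} treats the parameter $D$, and
Section~\ref{sec:structure} treats the parameters $k$ and $n$. Each of these three
sections depends only on Section~\ref{sec:prelim}.

\paragraph{Related work.}
Woeginger \cite{Woeginger} solved $k$-sum tardiness in $O(n^{2k-1})$ time by
searching among the schedules that are a few relocations away from due-date
order. His conjectured bound $n^{k+O(1)}$ was proved in \cite{AS}, the work
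closest to ours. From \cite{AS} we take the reduction from tardiness to lateness,
and the idea of passing to total tardiness with shifted due dates through a
standard dual identity \cite{OT}. Our Lemma~\ref{lem:few} makes the proximity
results of \cite{Woeginger,AS} compatible with Lawler's decomposition.

Total tardiness is NP-hard \cite{DL} and solvable in pseudopolynomial time
\cite{Lawler}. Our reduction follows the pattern of the hardness proofs in
\cite{DL,GL}, where the total length of the tardy jobs encodes a sum. The best
earlier bound in terms of $n$ that we know is $O^*(2^n)$; see \cite{GSDT}.
Storing a scheduling cost as a piecewise linear function of the start time is the
``graphical'' method of Gafarov, Lazarev, and Werner \cite{GLW}. Meeting in the
middle goes back to Horowitz and Sahni \cite{HS} and has been applied to other
scheduling problems \cite{LLST,DDGGW}. Pairing inside and outside tables is a
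standard device in parsing.

Tian, Ng, and Cheng \cite{TNC} showed that total tardiness is polynomial for each
fixed $D$. Modeling convex costs by continuous variables in a program with few
integer variables is a known technique \cite{BFNST}, used for the weighted number
of tardy jobs in \cite{HKPS}. The search for such a program with $O(D)$ integer
variables was proposed in \cite{AS}. Section~\ref{sec:convex} supplies the
formulation.

The classical bound for $k$-SUM is $n^{\lceil k/2\rceil}$, up to logarithmic
factors. It was recently beaten for $k=3$ \cite{AV} and for odd $k$ \cite{CIMY}.
We therefore state our hardness result as a reduction, and do not claim that our
exponent is optimal.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Instance and tie-breaking.}
The jobs are $[n]=\{1,\dots,n\}$, numbered so that $d_1\le\dots\le d_n$. Job $j$
is \emph{longer} than job $i$ if $(p_j,j)$ is lexicographically larger than
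$(p_i,i)$. The \SPT{} order lists jobs from shortest to longest. For a vector $x$
and a set $A$, put $x(A)=\sum_{j\in A}x_j$.

\paragraph{Input model.}
The data are rational. Running times that do not mention $|\mathcal I|$ count
arithmetic operations and comparisons, as in \cite{AS}. All intermediate numbers
have polynomial bit length, and all hidden constants are independent of $k$.

\paragraph{The shifted objective.}
To treat both problems at once, let $\rho(r)=kr$ for lateness and $\rho(r)=kr_+$
for tardiness. The \emph{value} of $S$ is $\lambda_k(S)$ or $\tau_k(S)$
accordingly, and $\OPT$ is the least value. Define
\[
f_S(r)=\rho(r)+\sum_{j=1}^n(L_j(S)-r)_+,
\qquad
\Phi(r)=\min_S\sum_{j=1}^n(L_j(S)-r)_+ .
\]

\begin{lemma}[cf.\ \cite{OT,AS}]\label{lem:dual}
The value of $S$ is $\min_rf_S(r)$. Hence $\OPT=\min_r\{\rho(r)+\Phi(r)\}$. For
tardiness, both minima are attained at some $r\ge0$.
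\end{lemma}

\begin{proof}
For all reals $L$ and $r$ we have $r+(L-r)_+\ge L$ and $r_++(L-r)_+\ge L_+$.
Summing over the $k$ largest lateness values shows that $f_S(r)$ is at least the
value of $S$. Equality holds at $r=L_{(k)}(S)$ for lateness, and at
$r=(L_{(k)}(S))_+$ for tardiness.
\end{proof}

\section{W[1]-hardness of \texorpdfstring{$k$}{k}-sum lateness}\label{sec:hard}

An instance of $\kappa$-SUM consists of nonempty sets of integers
$A_1,\dots,A_\kappa$ and a target $B$. It asks whether $a_1+\dots+a_\kappa=B$ for
some choice of $a_i\in A_i$. This problem is W[1]-hard in $\kappa$ \cite{DF,ALW}.

\begin{theorem}\label{thm:hard}
Let $k\ge2$. With $O(N)$ arithmetic operations, an instance of $(k-1)$-SUM with
$N$ numbers in total can be turned into an equivalent decision instance of
$k$-sum tardiness with $N+1$ jobs, or of $k$-sum lateness with $N+k+1$ jobs. In
particular, both problems are W[1]-hard in $k$.
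\end{theorem}

\begin{proof}
Adding $k$ jobs with $p_j=d_j=0$ to a $k$-sum tardiness instance gives a $k$-sum
lateness instance with the same optimal value \cite[Proposition~3.1]{AS}. So it
is enough to treat tardiness.

\emph{Construction.}
Put $\kappa=k-1$. After translating the numbers and the target, assume that
$A_i\subseteq\{1,\dots,W-1\}$ for all $i$. Define
\[
\varphi_i(y)=(2i-1)y-i(i-1)W,
\qquad
\varphi(y)=\max_{i\in[\kappa]}\varphi_i(y).
\]
Note that $\varphi_{i+1}(y)-\varphi_i(y)=2(y-iW)$. Hence, for $0\le y\le\kappa W$,
we have $y\le\varphi(y)\le\kappa^2W$, and
\begin{equation}\label{eq:touch}
\varphi(y)=\varphi_i(y)\iff(i-1)W\le y\le iW .
\end{equation}
Create a job with label $0$, and a job with label $(i-1)W+a$ for each
$i\in[\kappa]$ and $a\in A_i$. Let $M=\kappa^2W$ and $B'=B+\binom\kappa2W$. The
job with label $y$ has
\[
p_y=M+2y,\qquad d_y=\Delta-\varphi(y),
\qquad\text{where }\ \Delta=\sum_zp_z-\kappa M-2B'.
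\]
The decision threshold is
$\Theta=\binom{\kappa+1}2M+(2\kappa+1)B'-W\sum_{i=1}^\kappa i(i-1)$.

Take any schedule $S$. Let $y_0,y_1,\dots,y_\kappa$ be its last $k$ jobs, in
order, and put $Y=y_1+\dots+y_\kappa$. Counting back from the end of $S$ gives
\[
L_{y_i}(S)=iM+2B'-2\sum_{h>i}y_h+\varphi(y_i).
\]
Therefore
\begin{equation}\label{eq:tail}
L_{y_0}(S)=2(B'-Y)+\varphi(y_0),
\qquad
\sum_{i=1}^\kappa L_{y_i}(S)=\Theta+(Y-B')+\sum_{i=1}^\kappa\bigl(\varphi(y_i)-\varphi_i(y_i)\bigr).
\end{equation}

\emph{From a solution to a schedule.}
Given a solution $(a_i)$, let $S$ end with $y_0=0$ and $y_i=(i-1)W+a_i$. Then
$Y=B'$, so job $0$ ends exactly at its due date $\Delta$. All due dates lie in
$[\Delta-M,\Delta]$. The jobs before job $0$ end by time $\Delta-M$ and are on
time, while the $\kappa$ jobs after it are tardy. By \eqref{eq:touch} and
\eqref{eq:tail}, $\tau_k(S)=\Theta$.

\emph{From a schedule to a solution.}
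Suppose that $\tau_k(S)\le\Theta$. Since
$\tau_k(S)\ge(L_{y_0}(S))_++\sum_{i\ge1}L_{y_i}(S)$, we obtain
\[
(Y-B')+\bigl(2(B'-Y)+\varphi(y_0)\bigr)_++\sum_{i=1}^\kappa\bigl(\varphi(y_i)-\varphi_i(y_i)\bigr)\le0 .
\]
The first two terms add up to at least $|Y-B'|$, and each remaining term is
nonnegative. This forces $Y=B'$, then $\varphi(y_0)=0$, and
$\varphi(y_i)=\varphi_i(y_i)$ for all $i\ge1$. Thus $y_0=0$, and the other labels
are nonzero. By \eqref{eq:touch}, $y_i=(i-1)W+a_i$ with $a_i\in A_i$. The equality
$Y=B'$ now says that $\sum_ia_i=B$.
\end{proof}

\section{From shifted total tardiness to convex integer programming}\label{sec:convex}

This section proves that both problems are fixed-parameter tractable in $D$. We
first derive a formula for $\Phi(r)$, and then minimize it together with the
shift $r$.

\subsection{A formula for total tardiness}

Let $\delta_1<\dots<\delta_D$ be the due dates that occur, and let
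$N_\ell=\{j:d_j\le\delta_\ell\}$.

\begin{definition}[Profiles]
For $s\in[D]$, an \emph{$s$-profile} is an integer vector $q=(q_s,\dots,q_D)$
with $0\le q_\ell\le|N_\ell|$ for all $\ell$, and $q_D=0$.
\end{definition}

One should read $q_\ell$ as the number of jobs of $N_\ell$ that are unfinished at
time $\delta_{\ell+1}+r$. The index $s$ takes care of shifted due dates that are
negative. For $s\le\ell\le D$ and an integer $i\ge0$, define
\begin{equation}\label{eq:gamma}
\gamma_{\ell,i}(q)=\min\Bigl\{\sum_{j\in N_\ell}p_j(1-x_j):\
x\in[0,1]^{N_\ell},\ x(N_h)\le q_h\ (s\le h<\ell),\ x(N_\ell)\le q_\ell+i\Bigr\}.
\end{equation}
Let $I_s=\{0,\dots,|N_s|-q_s-1\}$, and let $I_\ell=\{0,\dots,n-1\}$ for $\ell>s$.
Set
\[
\Psi_s(q,r)=\sum_{j\in N_s}(\delta_s-d_j)
+\sum_{\ell=s}^{D-1}(\delta_{\ell+1}-\delta_\ell)\,q_\ell
+\sum_{\ell=s}^D\sum_{i\in I_\ell}\bigl(\gamma_{\ell,i}(q)-\delta_\ell-r\bigr)_+ .
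\]

Each $s$-profile defines a schedule $S(q)$ as follows. Start with $A_s=N_s$. For
$\ell=s,\dots,D$, let $R_\ell$ consist of the $\min\{q_\ell,|A_\ell|\}$ longest
jobs of $A_\ell$, and let $B_\ell=A_\ell\setminus R_\ell$. If $\ell<D$, put
$A_{\ell+1}=R_\ell\cup(N_{\ell+1}\setminus N_\ell)$. Then
\[
S(q)=B_s\mid B_{s+1}\mid\dots\mid B_D,
\]
with each batch $B_\ell$ in \SPT{} order. We have
$B_s\cup\dots\cup B_\ell=N_\ell\setminus R_\ell$. Since $q_D=0$, every job is
scheduled.

\begin{lemma}[From profiles to schedules]\label{lem:upper}
For every $s$-profile $q$ and every $r$,
$\sum_j(L_j(S(q))-r)_+\le\Psi_s(q,r)$.
\end{lemma}

\begin{proof}
Let $v\in B_\ell$ be followed by exactly $i$ jobs of $B_\ell$. Then
$i\in I_\ell$. The set $U$ of jobs of $N_\ell$ that follow $v$ consists of the
$q_\ell+i$ longest jobs of $A_\ell$, and $C_v=p(N_\ell)-p(U)$. We claim that
$C_v\le\gamma_{\ell,i}(q)$.

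Let $x$ be feasible in \eqref{eq:gamma}. For $z\ge0$ and a job set $X$, write
$X^z=\{j\in X:p_j>z\}$. We show by induction that $x(N_h^z)\le|A_h^z|$ for
$s\le h\le\ell$. For $h=s$, this holds because $x\le1$. If it holds for some
$h<\ell$, then
\[
x(N_h^z)\le\min\{q_h,|A_h^z|\}=|R_h^z| .
\]
Adding the jobs of $(N_{h+1}\setminus N_h)^z$ gives the inequality for $h+1$. At
$h=\ell$ we conclude that
\[
x(N_\ell^z)\le\min\{q_\ell+i,|A_\ell^z|\}=|U^z| .
\]
Integrating over $z\ge0$ gives $\sum_jp_jx_j\le p(U)$, which proves the claim.

Since $d_v\le\delta_\ell$, it follows that
\[
(C_v-d_v-r)_+\le(\gamma_{\ell,i}(q)-\delta_\ell-r)_++(\delta_\ell-d_v).
\]
Sum this over all jobs $v$. Distinct jobs have distinct pairs $(\ell,i)$, so the
first terms add up to at most the last sum in $\Psi_s$. A job $v\in B_\ell$ lies
in $R_h$ exactly when $s\le h<\ell$ and $d_v\le\delta_h$. So the second terms add
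up to $\sum_{j\in N_s}(\delta_s-d_j)+\sum_{h=s}^{D-1}(\delta_{h+1}-\delta_h)|R_h|$.
Finally, $|R_h|\le q_h$.
\end{proof}

\begin{lemma}[From schedules to profiles]\label{lem:lower}
For every schedule $S$ and every $r$, there are an index $s$ and an $s$-profile
$q$ with $\Psi_s(q,r)\le\sum_j(L_j(S)-r)_+$.
\end{lemma}

\begin{proof}
Put $\theta_\ell=\delta_\ell+r$ and $\theta_{D+1}=+\infty$, and let
$U_\ell(t)=\{j\in N_\ell:C_j(S)>t\}$. The term $(L_j(S)-r)_+$ is the length of the
set $\{t:d_j+r\le t<C_j(S)\}$. Hence
\begin{equation}\label{eq:area}
\sum_j(L_j(S)-r)_+=\sum_{\ell=1}^D\int_{\theta_\ell}^{\theta_{\ell+1}}|U_\ell(t)|\,dt .
\end{equation}
Let $s\in[D]$ be the least index with $\theta_{s+1}\ge0$, and set
$q_\ell=|U_\ell(\theta_{\ell+1})|$ for $\ell\ge s$. For $\ell<s$, the integral
runs over negative times, where $U_\ell(t)=N_\ell$. These integrals add up to
$\sum_{j\in N_s}(\delta_s-d_j)$.

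Now fix $\ell\ge s$ and $i\in I_\ell$. We claim that, for
$t\in[\theta_\ell,\theta_{\ell+1}]$,
\begin{equation}\label{eq:imp}
|U_\ell(t)|\le q_\ell+i\ \Longrightarrow\ t\ge\gamma_{\ell,i}(q).
\end{equation}
Assume the left side. Then $t\ge0$. Indeed, if $\ell>s$ then $\theta_\ell\ge0$,
and if $\ell=s$ then $|U_s(t)|<|N_s|$, so some job has ended by time $t$. For
$s\le h<\ell$ we have $U_\ell(t)\cap N_h\subseteq U_h(\theta_{h+1})$. Thus the
indicator vector of $U_\ell(t)$ is feasible in \eqref{eq:gamma}. Its cost is the
total length of a set of jobs processed within $[0,t]$, which is at most $t$.
This proves \eqref{eq:imp}.

Taking $t=\theta_{\ell+1}$ in \eqref{eq:imp} shows that
$\gamma_{\ell,i}(q)\le\theta_{\ell+1}$. So \eqref{eq:imp} gives
$|U_\ell(t)|>q_\ell+i$ on a subinterval of $[\theta_\ell,\theta_{\ell+1}]$ of
length $(\gamma_{\ell,i}(q)-\theta_\ell)_+$. Throughout
$[\theta_\ell,\theta_{\ell+1}]$ we have $|U_\ell(t)|\ge q_\ell$, and so
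$|U_\ell(t)|=q_\ell+\sum_{i\ge0}\mathbf 1[\,|U_\ell(t)|>q_\ell+i\,]$. The
$\ell$-th integral in \eqref{eq:area} is therefore at least
\[
(\delta_{\ell+1}-\delta_\ell)\,q_\ell+\sum_{i\in I_\ell}(\gamma_{\ell,i}(q)-\theta_\ell)_+ ,
\]
where the first term is absent for $\ell=D$. Summing over $\ell$ finishes the
proof.
\end{proof}

The two lemmas give the following formula.

\begin{theorem}[Profile formula]\label{thm:formula}
For every real $r$, $\Phi(r)$ is the minimum of $\Psi_s(q,r)$ over all $s\in[D]$
and all $s$-profiles $q$.
\end{theorem}

\subsection{Algorithmic consequences}

Once $s$ and $q_s$ are fixed, $\Psi_s$ is jointly convex in $r$ and the remaining
coordinates of $q$. We minimize it with the theorem of Lenstra and Kannan
\cite{Lenstra,Kannan}; see also \cite[Theorem~1]{BFNST}. It states that a mixed
integer linear program with $\nu$ integer variables and encoding length $b$ can
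be solved in time $(\nu+1)^{O(\nu)}b^{O(1)}$.

\begin{theorem}\label{thm:fpt}
For arbitrary $k$, an optimal schedule for $k$-sum lateness or $k$-sum tardiness
can be found in time $D^{O(D)}|\mathcal I|^{O(1)}$. In particular, total tardiness
is fixed-parameter tractable in $D$.
\end{theorem}

\begin{proof}
Try each of the at most $D(n+1)$ choices of $s$ and $q_s$. Each choice fixes the
sets $I_\ell$. Solve the program
\[
\begin{aligned}
\text{minimize}\quad
&kr+\sum_{j\in N_s}(\delta_s-d_j)+\sum_{\ell=s}^{D-1}(\delta_{\ell+1}-\delta_\ell)q_\ell
+\sum_{\ell=s}^D\sum_{i\in I_\ell}y_{\ell,i}\\
\text{subject to}\quad
&y_{\ell,i}\ge0,\qquad y_{\ell,i}\ge\sum_{j\in N_\ell}p_j(1-x^{\ell,i}_j)-\delta_\ell-r,\\
&x^{\ell,i}\in[0,1]^{N_\ell},\qquad x^{\ell,i}(N_h)\le q_h\ \ (s\le h<\ell),\qquad
x^{\ell,i}(N_\ell)\le q_\ell+i,
\end{aligned}
\]
with constraints for all $\ell\ge s$ and $i\in I_\ell$. Here $q_D=0$, and the only
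integer variables are $q_\ell\in\{0,\dots,|N_\ell|\}$ for $s<\ell<D$. For
tardiness, add the constraint $r\ge0$. The program is feasible, has polynomial
size, and has fewer than $D$ integer variables. This gives the running time.

Each pair $(\ell,i)$ has its own variables $x^{\ell,i}$ and $y_{\ell,i}$. So for
fixed $q$ and $r$, the minimum over the other variables is $\rho(r)+\Psi_s(q,r)$.
By Lemma~\ref{lem:dual} and Theorem~\ref{thm:formula}, the best of the programs
has value $\OPT$. If $(s,q,r)$ attains it, then $f_{S(q)}(r)\le\OPT$ by
Lemma~\ref{lem:upper}. Hence $S(q)$ is optimal. Total tardiness is the objective
$\tau_n$.
\end{proof}

\section{Tree structure of optimal schedules}\label{sec:structure}

We now allow any number of due dates. We first show that some optimal schedule
follows Lawler's decomposition and departs from due-date order at fewer than $k$
of its steps. We then cut the decomposition where these steps are balanced, and
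optimize the resulting parts separately.

\subsection{Structured optimal solutions}

\subsubsection{Decomposition trees}

\begin{definition}[Splits and trees]
Let $J\subseteq[n]$ be nonempty. Its \emph{pivot} is its longest job $u$. A
\emph{split} of $J$ is a choice of $h\in J$ with $h\ge u$. Its left and right
\emph{parts} are
\[
J^-=\{j\in J:j\le h\}\setminus\{u\},\qquad J^+=\{j\in J:j>h\}.
\]
For a given split, write $\pi=p(J^-)+p_u$. Put $\chi=1$ if $h>u$, and $\chi=0$ if
$h=u$.

A \emph{tree} of $J$ consists of a split of $J$ and a tree of each nonempty part.
The sets that get split are its \emph{nodes}. The tree defines an order of $J$
recursively, as $J^-\mid u\mid J^+$. A job is \emph{delayed} if it is the pivot
of a split with $\chi=1$.
\end{definition}

Every job of $J$ is the pivot of exactly one node. Any two nodes are disjoint or
nested, and the jobs of a node are consecutive in the order. Every set has a tree
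without delayed jobs.

The next lemma is Lawler's decomposition theorem \cite{Lawler}, which builds on an
exchange argument of Emmons \cite{Emmons}. We include a proof in order to cover
ties, zero processing times, and the last assertion.

\begin{lemma}[Lawler]\label{lem:lawler}
Let a nonempty set $J$ start at time $t\in\mathbb R$. For some split of $J$, an
order of minimum total tardiness has the form $J^-\mid u\mid J^+$. The split can
be chosen so that $u$ is tardy if $\chi=1$.
\end{lemma}

\begin{proof}
Take an optimal order in which $u$ has the latest possible position, and let
$c=\max\{C_u,d_u\}$. Suppose that a job $v$ after $u$ has $d_v\le c$, and swap $u$
and $v$. Then $v$ ends by time $C_u$, job $u$ ends at time $C_v$, and no other job
ends later than before. The cost grows by at most
\[
(C_v-c)_+-(C_v-\max\{C_u,d_v\})_+\le0 .
\]
This contradicts the choice of the order. So every job after $u$ has due date
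greater than $c$.

Move all jobs before $u$ with due date greater than $c$ to just after $u$. They
end by time $c$ and remain on time, and no other job ends later. The new order is
optimal and follows the split $h=\max\{j\in J:d_j\le c\}$.

Now take the least $h$ whose split is followed by an optimal order. Suppose that
$h>u$ and $C_u\le d_u$. Move job $h$ to just after $u$. It ends at time
$C_u\le d_u\le d_h$, so the order remains optimal. It now follows the split given
by the predecessor of $h$ in $J$, a contradiction.
\end{proof}

\begin{lemma}[Few delayed jobs]\label{lem:few}
Some tree of $[n]$ with at most $k-1$ delayed jobs defines a schedule of value
$\OPT$.
\end{lemma}

\begin{proof}
The function $\rho+\Phi$ is continuous, attains its minimum $\OPT$, and is at
least $kr$ at $r$. So it has a largest minimizer $r^*$. Apply
Lemma~\ref{lem:lawler} to $[n]$ with start time $-r^*$, and then recursively to
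both parts with their resulting start times. This gives a tree whose schedule $S$
satisfies $f_S(r^*)=\OPT$, and in which every delayed job $j$ has $L_j(S)>r^*$.

If there were $k$ or more delayed jobs, then $f_S$ would be nonincreasing
immediately to the right of $r^*$. Since $\rho+\Phi\le f_S$, this would
contradict the maximality of $r^*$.
\end{proof}

\subsubsection{Windows and the balanced decomposition}

A \emph{gap} of a nonempty set $J$ is a job $x\notin J$ with $\min J<x<\max J$.
Let $g(J)$ be the number of gaps. We call $J$ a \emph{window} if every gap is
longer than every job of $J$. A window is determined by $\min J$, $\max J$, and
$g(J)$. In a split of a window $J$, each nonempty part is a window with at most
$g(J)+\chi$ gaps. Indeed, the only possible new gap is the pivot, and it can
become a gap only if $\chi=1$.

\begin{lemma}[Prefixes]\label{lem:prefix}
Consider a tree of a set $J_0$, and let $Z$ be its set of delayed jobs.
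\begin{enumerate}[label=(\alph*)]
\item For every $j\in J_0$, the jobs up to and including $j$ in the order form a
set $\{x\in J_0:x\le b\}\setminus Y$, where $Y\subseteq Z$, and where $b=j$ or
$j\in Z$.
\item Let $J_0=[n]$ and let $J$ be a node. Then $J$ is a window whose gaps lie in
$Z$. The jobs that precede $J$ form a set $\{x:x<\min J\}\setminus Y'$ with
$Y'\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show:
\begin{equation}\label{eq:inv}
\text{if $x<y$ and $y$ precedes $x$, then $x\in Z$ and the node with pivot $x$ contains $y$.}
\end{equation}
Consider the split $h$ of the smallest node containing $x$ and $y$. The two jobs
do not lie in the same part. If $x$ were in the right part, then $y>x$ would be
there too. If $x$ were in the left part, then $y$, which precedes it, would be
there too. So $x$ is the pivot and $y$ is in the left part. Then $h\ge y>x$, which
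proves \eqref{eq:inv}.

For (a), let $b$ be the largest job in the prefix. Any $x<b$ outside the prefix is
preceded by $b$, so it lies in $Z$. If $b\ne j$, then $b>j$ precedes $j$, so
$j\in Z$.

For (b), let $x\notin J$. Suppose first that $x$ precedes $J$. Then $x<\min J$,
since otherwise \eqref{eq:inv} would place $x$ in the node with pivot $\min J$,
which is a subset of $J$. Suppose next that $x$ follows $J$ and $x<\max J$. By
\eqref{eq:inv}, $x\in Z$ and the node with pivot $x$ meets $J$. That node is not a
subset of $J$, so it contains $J$. Hence $x$ is longer than every job of $J$.
These two facts give (b).
\end{proof}

From now on, put $m=\lfloor(k-1)/2\rfloor$.

\begin{theorem}[Balanced decomposition]\label{thm:balanced}
Some optimal schedule is defined by a tree with at most $k-1$ delayed jobs that
has a node $J$ with the following property. The set $J$ is a window, and each of
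$[n]\setminus J$, $J^-$, and $J^+$ contains at most $m$ delayed jobs.
\end{theorem}

\begin{proof}
Take the tree from Lemma~\ref{lem:few}. Start at the root, and descend to a part
for as long as some part contains more than $m$ delayed jobs. Let $J$ be the node
where this stops. Both of its parts satisfy the bound. Either $J=[n]$, or at most
$k-1-(m+1)\le m$ delayed jobs lie outside $J$. By Lemma~\ref{lem:prefix}(b), $J$
is a window.
\end{proof}

\subsection{Algorithmic consequences}

\subsubsection{Inside and outside functions}

For a tree $T$ of a window $J$, let $C_j(T)$ be the completion time of $j$ when
$J$ starts at time zero. A \emph{context} $K$ of $J$ is obtained from a tree of
$[n]$ with node $J$ by erasing the tree of $J$. It determines the time $t_K$ at
which $J$ starts. For each $j\notin J$, it also determines the completion time
$C_j(K)$ and whether $j$ is delayed. For a \emph{budget} $i\ge0$, define
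\begin{align}
F_{J,i}(t)&=\min_T\sum_{j\in J}\bigl(t+C_j(T)-d_j\bigr)_+,\label{eq:F}\\
G_{J,i}(t)&=\min_K\Bigl\{\rho(t_K-t)+\sum_{j\notin J}\bigl(t+C_j(K)-t_K-d_j\bigr)_+\Bigr\}.\label{eq:G}
\end{align}
The minima range over the trees of $J$ and the contexts of $J$, respectively,
that have at most $i$ delayed jobs. We set $F_{\emptyset,i}=0$, and
$G_{J,i}=+\infty$ if no such context exists. By Lemma~\ref{lem:prefix}(b),
$G_{J,i}$ is finite only if $g(J)\le i$.

Any tree $T$ of $J$ can be inserted into any context $K$ of $J$. If $S$ is the
resulting schedule, the two expressions under the minima add up to $f_S(t_K-t)$.
Thus the one variable $t$ accounts for both the start time of $J$ and the unknown
shift $r$. For a split of $J$ and budgets $i_0,i_1,i_2$, put
\begin{equation}\label{eq:H}
H(t)=G_{J,i_0}(t)+F_{J^-,i_1}(t)+(t+\pi-d_u)_++F_{J^+,i_2}(t+\pi).
\end{equation}
Call this choice \emph{admissible} if $G_{J,i_0}$ is finite, each budget is at
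most $m$, and $i_0+i_1+i_2+\chi\le k-1$.

\begin{lemma}\label{lem:combine}
Every finite value of a function \eqref{eq:H} equals $f_S(r)$ for some $S$ and
$r$. The minimum of $H(t)$ over all admissible choices and all $t$ is $\OPT$.
\end{lemma}

\begin{proof}
A context $K$ of $J$, a split of $J$, and trees of the two parts together form a
tree of $[n]$. If $S$ is its schedule, the four corresponding terms add up to
$f_S(t_K-t)$. This proves the first claim, and so $H\ge\OPT$ by
Lemma~\ref{lem:dual}.

Conversely, take $S$ and $J$ from Theorem~\ref{thm:balanced}. Let $K$ be the
context of $J$ in that tree, and let $r$ minimize $f_S$. Use the split of $J$ in
that tree, with the actual numbers of delayed jobs as budgets. This choice is
admissible, and $H(t_K-r)\le f_S(r)=\OPT$.
\end{proof}

\begin{lemma}[Recurrences]\label{lem:rec}
The function $F_{J,i}$ is the pointwise minimum of
\begin{equation}\label{eq:recF}
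F_{J^-,i_1}(t)+(t+\pi-d_u)_++F_{J^+,i_2}(t+\pi)
\end{equation}
over all splits of $J$ and all budgets with $i_1+i_2+\chi=i$. We have
$G_{[n],i}(t)=\rho(-t)$. For a window $J'\ne[n]$, the function $G_{J',i}$ is the
pointwise minimum of
\begin{equation}\label{eq:recG}
\begin{cases}
G_{J,i_0}(t)+(t+\pi-d_u)_++F_{J^+,i_1}(t+\pi)&\text{if }J'=J^-,\\
G_{J,i_0}(t-\pi)+F_{J^-,i_1}(t-\pi)+(t-d_u)_+&\text{if }J'=J^+,
\end{cases}
\end{equation}
over all splits of windows $J$ that have $J'$ as a part, and all budgets with
$i_0+i_1+\chi=i$.
\end{lemma}

\begin{proof}
A tree of $J$ is a split together with independently chosen trees of its parts.
This gives \eqref{eq:recF}. The only context of $[n]$ is empty and has $t_K=0$.

A context $K'$ of $J'\ne[n]$ consists of a split of the parent node $J$, a context
$K$ of $J$, and a tree of the other part. The last two are chosen independently,
and $J$ is a window by Lemma~\ref{lem:prefix}(b). We have $t_{K'}=t_K$ if
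$J'=J^-$, and $t_{K'}=t_K+\pi$ if $J'=J^+$. Substituting in \eqref{eq:G} gives
\eqref{eq:recG}.
\end{proof}

We refer to the expressions \eqref{eq:recF} and \eqref{eq:recG} as
\emph{candidates}.

\subsubsection{Counting breakpoints}

All finite functions above are continuous and piecewise linear, with integer
slopes in $[-k,n]$. We store each one as the sorted list of its pieces. The
intercept of a piece is an integer combination of the $p_j$ and $d_j$ with
coefficients $O(n)$, so pieces and breakpoints have polynomial bit length.

These functions need not be convex. We bound their size by charging concave
breakpoints to convex ones. Let $\Delta f(t)$ be the right slope of $f$ at $t$
minus the left slope, and define the \emph{weight}
\[
w(f)=\sum_t(\Delta f(t))_+ .
\]
The weight is invariant under translation, and $w(f_1+f_2)\le w(f_1)+w(f_2)$.

\begin{lemma}[Lower envelopes]\label{lem:env}
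Let $f_1,\dots,f_N$ be continuous piecewise linear functions on $\mathbb R$ with
finitely many pieces and integer slopes in $[-n,n]$. Let $f=\min_af_a$. Then
\[
w(f)\le\sum_t\max_a(\Delta f_a(t))_+\le\sum_aw(f_a),
\]
and $f$ has at most $2w(f)+2n$ breakpoints. It can be computed in time
$O\bigl(\log(N+1)\sum_a(w(f_a)+n)\bigr)$.
\end{lemma}

\begin{proof}
Fix $t$ and choose $a$ with $f(t)=f_a(t)$. Since $f\le f_a$, the right slope of
$f$ at $t$ is at most that of $f_a$, and the left slope is at least that of $f_a$.
Hence $\Delta f(t)\le\Delta f_a(t)$, which bounds the weight.

The jumps $\Delta f(t)$ are integers with sum at least $-2n$. So at most $w(f)$ of
them are positive, and at most $w(f)+2n$ are negative.

To compute $f$, merge the functions in pairs over $\lceil\log_2N\rceil$ rounds.
Each merge is a linear scan. The two bounds just proved apply to every partial
minimum, so each round takes $O(\sum_a(w(f_a)+n))$ time.
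\end{proof}

\begin{lemma}\label{lem:size}
Every $F_{J,i}$ and every finite $G_{J,i}$ has weight $O(n^{i+1})$, and hence
$O(n^{i+1})$ pieces.
\end{lemma}

\begin{proof}
In each expression under the minimum in \eqref{eq:F} or \eqref{eq:G}, a job $j$
contributes one term $(t-c)_+$, which has a unit jump at $c$. The term
$\rho(t_K-t)$ is linear except for a possible jump of $k$ at $t_K$. By
Lemma~\ref{lem:env}, the weight of the minimum is at most
\begin{equation}\label{eq:count}
\#\{\text{distinct pairs }(j,c)\text{ that occur}\}
+k\cdot\#\{\text{distinct values }t_K\text{ that occur}\}.
\end{equation}

Consider $G_{J,i}$. Complete a context $K$ with the tree of $J$ that has no
delayed jobs. Let $Z$ be the set of delayed jobs, and let $z=|Z|\le i$. By
Lemma~\ref{lem:prefix}, $t_K$ is determined by a subset $Y'$ of $Z$, and $C_j(K)$
is determined by a subset $Y$ of $Z$ and a job $b$. Moreover, $b=j$ or $j\in Z$.
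So for fixed $Z$ there are at most $(z+1)n$ pairs $(j,b)$. Since $k\le n$, the
quantity \eqref{eq:count} is at most
\[
\sum_{z=0}^i\binom nz\bigl(4^z(z+1)n+2^zk\bigr)
\le n^{i+1}\sum_{z\ge0}\frac{4^z(z+2)}{z!}=O(n^{i+1}).
\]
For $F_{J,i}$, the same count applies without $Y'$ and $t_K$, using
Lemma~\ref{lem:prefix}(a) with $J_0=J$.
\end{proof}

\subsubsection{A faster XP algorithm for fixed \texorpdfstring{$k$}{k}}

Algorithm~\ref{alg:main} tabulates the functions with budget at most $m$ and then
combines them. It minimizes each $H$ without scanning its largest summand.

\begin{algorithm}[htbp]
\caption{Inside--outside algorithm for $k$-sum lateness and tardiness}
\label{alg:main}
\DontPrintSemicolon
List the windows with fewer than $k$ gaps, and their splits\;
By increasing $|J|$, compute $F_{J,i}$ for $i\le m$ and $g(J)+i\le k-1$, using \eqref{eq:recF}\;
By decreasing $|J|$, compute $G_{J,i}$ for $g(J)\le i\le m$, using \eqref{eq:recG}\;
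\ForEach{finite stored function $f$ and integer $\sigma\in[-k,k]$}{
Build a range-minimum tree for the values $f(t)+\sigma t$ at the breakpoints of $f$\;}
\ForEach{admissible choice of a split and budgets}{Minimize the function $H$ in \eqref{eq:H}\;}
\Return a schedule that attains the least value found\;
\end{algorithm}

\begin{theorem}\label{thm:main}
An optimal schedule for $k$-sum lateness or $k$-sum tardiness can be found in
time
\[
O\bigl(k^4\,n^{\lfloor k/2\rfloor+3}\log n\bigr).
\]
\end{theorem}

\begin{proof}
\emph{Correctness.}
By Lemmas~\ref{lem:combine} and~\ref{lem:rec}, it suffices to check that every
function used is in the tables. Recall that a part of $J$ has at most $g(J)+\chi$
gaps. In \eqref{eq:recF}, the gaps and the budget of a part therefore add up to at
most $g(J)+i\le k-1$. In \eqref{eq:recG} and \eqref{eq:H}, we need only terms with
$g(J)\le i_0$. There, the gaps and the budget of a part add up to at most $\chi$
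plus the sum of all the budgets, which is again at most $k-1$.

\emph{Computing the tables.}
There are $O(kn^2)$ windows with fewer than $k$ gaps. Each has one split with
$\chi=0$ and fewer than $n$ splits with $\chi=1$. So there are $O(kn^{2+\chi})$
splits of type $\chi$. One scan of each window identifies the parts and the value
$\pi$ for all of its splits, in total time $O(kn^3)$.

A split gives rise to $O(k^2)$ candidates. The budgets in a candidate are at most
$m-\chi$. By Lemma~\ref{lem:size}, the candidate has weight $O(n^{m+1-\chi})$ and
can be formed in that much time. Summing over both types and applying
Lemma~\ref{lem:env}, all tables are computed in time $O(k^3n^{m+3}\log n)$. There
are $O(k^2n^2)$ stored functions, so the range-minimum trees take $O(k^3n^{m+3})$
time.

\emph{Minimizing one function $H$.}
Write $H=H_1+H_2$, where $H_1$ is the summand with the largest budget. Thus $H_1$
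is a translate of a stored function, or zero. Let $\mu$ be the second largest of
the three budgets. We form $H_2$ explicitly in time $O(n^{\mu+1})$. We always cut
its pieces at $t=d_u-\pi$, so that each has a finite endpoint.

Since $H$ is piecewise linear and at least $\OPT$, it attains its minimum at some
$t^*$. The left slope of $H$ at $t^*$ is at most $0$, and all slopes of $H_1$ and
$H_2$ are at least $-k$. Hence the left slope of $H_2$ at $t^*$ lies in $[-k,k]$.
It is therefore enough to search the closed pieces of $H_2$ whose slope $\sigma$
lies in $[-k,k]$.

On such a piece, $H(t)$ equals $H_1(t)+\sigma t$ plus a constant. Its minimum is
attained at an endpoint of the piece or at a breakpoint of $H_1$. Two binary
searches and one range-minimum query find it in time
$O(\log(n^{m+1}))=O(k\log n)$. Thus $H$ is minimized in time
$O(kn^{\mu+1}\log n)$.

\emph{Minimizing all of them.}
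Raising a budget cannot increase $H$. So for each split and each pair $(i_0,i_1)$,
we use only the largest admissible $i_2$. This leaves $O(k^2)$ functions per
split. Admissibility gives $2\mu\le k-1-\chi$. For both values of $\chi$, this
implies $\mu+\chi\le\lfloor k/2\rfloor$. The splits of type $\chi$ therefore cost
\[
O\bigl(kn^{2+\chi}\cdot k^2\cdot kn^{\lfloor k/2\rfloor-\chi+1}\log n\bigr)
=O\bigl(k^4n^{\lfloor k/2\rfloor+3}\log n\bigr)
\]
in total. This dominates the earlier steps, because $m\le\lfloor k/2\rfloor$.

\emph{Recovering the schedule.}
Start from the best $H$ and its minimizer, and retrace the recurrences. At each
step, evaluate the candidates at the current argument by binary search, and follow
one that attains the minimum. No candidate is evaluated twice, so this stays
within the time bound. It produces a context and trees of the two parts. As in
Lemma~\ref{lem:combine}, they form a schedule $S$ with $f_S(r)=\OPT$ for some $r$.
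By Lemma~\ref{lem:dual}, $S$ is optimal.
\end{proof}

\subsubsection{Consequence for unrestricted \texorpdfstring{$k$}{k} and total tardiness}

When $k$ is large, it is better to balance all jobs instead of the delayed ones.

\begin{theorem}\label{thm:exp}
For arbitrary $k$, both $k$-sum lateness and $k$-sum tardiness can be solved in
time $O(2^{n/2}n^5\log n)$. In particular, this holds for total tardiness.
\end{theorem}

\begin{proof}
Drop all budgets from \eqref{eq:F}--\eqref{eq:recG}, and call the resulting
functions $F_J$ and $G_J$. The proof of Lemma~\ref{lem:rec} is unchanged. In the
tree of Lemma~\ref{lem:few}, take a minimal node $J$ with $|J|>n/2$. Both of its
parts have at most $n/2$ jobs. As in Lemma~\ref{lem:combine}, $\OPT$ is therefore
the minimum of $H$ over the splits of windows with $|J^-|,|J^+|\le n/2<|J|$.

Compute $F_J$ for the windows with $|J|\le n/2$, and $G_J$ for those with
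$|J|>n/2$. The recurrences use no other functions, because if one part of a split
has more than $n/2$ jobs, then the other part has fewer.

In \eqref{eq:F}, we have $C_j(T)=p(Y)$ for some $Y\subseteq J$. In \eqref{eq:G},
each of $t_K$ and $C_j(K)-t_K$ has the form $\pm p(Y)$ or $p(J)+p(Y)$ for some
$Y\subseteq[n]\setminus J$. By \eqref{eq:count}, every finite stored function has
weight $O(n2^{n/2})$. There are $O(n^3)$ windows and $O(n^4)$ splits, so
Lemma~\ref{lem:env} gives the tables in time $O(2^{n/2}n^5\log n)$. Each $H$ is
then minimized by a linear scan, and a schedule is recovered as before.
\end{proof}

\section{Conclusions and open problems}

Both problems are W[1]-hard in $k$ and fixed-parameter tractable in $D$, and for
fixed $k$ the exponent of $n$ drops from $k+2$ to $\lfloor k/2\rfloor+3$.

This exponent exceeds the classical exponent $\lfloor k/2\rfloor$ of $(k-1)$-SUM
by three. We do not know how much of this difference can be removed, or whether
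there is a reduction in the direction opposite to Theorem~\ref{thm:hard}. For
$k=2$, the $O(n^3)$ enumeration of \cite{Woeginger,AS} remains faster than our
general bound.

\paragraph{Space and other parameters.}
Algorithm~\ref{alg:main} uses $n^{k/2+O(1)}$ space, whereas the $O(k^2n^{k+2})$
algorithm of \cite{AS} needs only polynomial space. A trade-off between the two
would be of interest. We also leave open whether the problems are fixed-parameter
tractable in the number of distinct processing times, and whether $k$-sum lateness
is fixed-parameter tractable in $n-k$.

\begin{thebibliography}{99}\small

\bibitem{ALW} A.~Abboud, K.~Lewi, and R.~Williams. Losing weight by gaining edges.
In \emph{Proc.\ ESA}, 1--12, 2014.

\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and
truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{AS} R.~Arancibia-Castillo and J.~A.~Soto. The $k$-sum lateness problem on
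a single machine. arXiv:2607.15462, 2026.

\bibitem{BFNST} R.~Bredereck, P.~Faliszewski, R.~Niedermeier, P.~Skowron, and
N.~Talmon. Mixed integer programming with convex/concave constraints:
fixed-parameter tractability and applications to multicovering and voting.
\emph{Theoret.\ Comput.\ Sci.}, 814:86--105, 2020. arXiv:1709.02850.

\bibitem{CIMY} T.~M.~Chan, R.~Itakura, Z.~Ma, and Y.~Yu. 3SUM made simpler (without
matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP
derandomized. arXiv:2610.42012, 2026.

\bibitem{DDGGW} A.~Dhar, A.~D\"urr, A.~Ghazy, J.~Greilhuber, and K.~W\k{e}grzycki.
Faster exponential algorithms for multi-machine scheduling problems.
arXiv:2608.12224, 2026.

\bibitem{DF} R.~G.~Downey and M.~R.~Fellows. Fixed-parameter tractability and
completeness II: on completeness for W[1]. \emph{Theoret.\ Comput.\ Sci.},
141:109--131, 1995.

\bibitem{DL} J.~Du and J.~Y.-T.~Leung. Minimizing total tardiness on one machine is
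NP-hard. \emph{Math.\ Oper.\ Res.}, 15:483--495, 1990.

\bibitem{Emmons} H.~Emmons. One-machine sequencing to minimize certain functions of
job tardiness. \emph{Oper.\ Res.}, 17:701--715, 1969.

\bibitem{GL} E.~R.~Gafarov and A.~A.~Lazarev. A special case of the single-machine
total tardiness problem is NP-hard. \emph{J.\ Comput.\ Syst.\ Sci.\ Int.},
45:450--458, 2006.

\bibitem{GLW} E.~R.~Gafarov, A.~A.~Lazarev, and F.~Werner. Transforming a
pseudo-polynomial algorithm for the single machine total tardiness maximization
problem into a polynomial one. \emph{Ann.\ Oper.\ Res.}, 196:247--261, 2012.

\bibitem{GSDT} M.~Garraffa, L.~Shang, F.~Della Croce, and V.~T'kindt. An exact
exponential branch-and-merge algorithm for the single machine total tardiness
problem. \emph{Theoret.\ Comput.\ Sci.}, 745:133--149, 2018.

\bibitem{HKPS} D.~Hermelin, S.~Karhi, M.~Pinedo, and D.~Shabtay. New algorithms for
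minimizing the weighted number of tardy jobs on a single machine.
\emph{Ann.\ Oper.\ Res.}, 298:271--287, 2021.

\bibitem{HS} E.~Horowitz and S.~Sahni. Computing partitions with applications to
the knapsack problem. \emph{J.\ ACM}, 21:277--292, 1974.

\bibitem{Jackson} J.~R.~Jackson. Scheduling a production line to minimize maximum
tardiness. Research Report 43, Management Science Research Project, UCLA, 1955.

\bibitem{Kannan} R.~Kannan. Minkowski's convex body theorem and integer
programming. \emph{Math.\ Oper.\ Res.}, 12:415--440, 1987.

\bibitem{Lawler} E.~L.~Lawler. A ``pseudopolynomial'' algorithm for sequencing jobs
to minimize total tardiness. \emph{Ann.\ Discrete Math.}, 1:331--342, 1977.

\bibitem{Lenstra} H.~W.~Lenstra, Jr. Integer programming with a fixed number of
variables. \emph{Math.\ Oper.\ Res.}, 8:538--548, 1983.

\bibitem{LLST} C.~Lent\'e, M.~Liedloff, A.~Soukhal, and V.~T'kindt. On an extension
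of the Sort \& Search method with application to scheduling theory.
\emph{Theoret.\ Comput.\ Sci.}, 511:13--22, 2013.

\bibitem{OT} W.~Ogryczak and A.~Tamir. Minimizing the sum of the $k$ largest
functions in linear time. \emph{Inform.\ Process.\ Lett.}, 85:117--122, 2003.

\bibitem{Smith} W.~E.~Smith. Various optimizers for single-stage production.
\emph{Naval Res.\ Logist.\ Quart.}, 3:59--66, 1956.

\bibitem{TNC} Z.~J.~Tian, C.~T.~Ng, and T.~C.~E.~Cheng. On the single machine total
tardiness problem. \emph{European J.\ Oper.\ Res.}, 165:843--846, 2005.

\bibitem{Woeginger} G.~Woeginger. On minimizing the sum of $k$ tardinesses.
\emph{Inform.\ Process.\ Lett.}, 38:253--256, 1991.

\end{thebibliography}
\end{document}
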